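\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newtheorem{quest}[theor]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theor]{Remark}

\def\mF{\mathbb F}
\def\mZ{\mathbb Z}
\def\mA{\mathbb A}
\def\fp{\mathfrak p}
\def\fP{\mathfrak P}
\def\CT{\mathcal T}
\def\Tr{\operatorname{Tr}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{The Mordell and Mordell-Lang conjectures fail\\ in $p$-adic towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in odd characteristic $p$, the Mordell-Lang conjecture fails over finitely ramified $\mZ_p$-extensions of global function fields. We also exhibit a non-isotrivial smooth plane curve of degree $p+1$ with infinitely many points over a finitely ramified $\mZ_p^2$-extension. Both phenomena occur for a generic extension in the sense of Baire, and they occur for every uniform pro-$p$ Galois group of dimension at least one, respectively two.
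\end{abstract}

\parskip=3pt
\parindent=0pt

\section{Introduction}

Let $A$ be an abelian variety over an algebraically closed field $F$ of characteristic $p>0$. Let $X\subseteq A$ be an irreducible closed subvariety and let $N$ be its reduced translation stabilizer. We call $X$ \emph{special} if there are an abelian variety $A_0$ over $\bar\mF_p$, a subvariety $X_0\subseteq A_0$ and a homomorphism $h:A_{0,F}\to A/N$ with finite kernel, such that $X/N$ is a translate of $h(X_{0,F})$.

\begin{theor}[Mordell-Lang conjecture; Hrushovski \cite{Hr}]\label{ML}
If $\Lambda\subseteq A(F)$ is a finitely generated subgroup and $X\cap\Lambda$ is Zariski dense in $X$, then $X$ is special.
\end{theor}

The case of curves goes back to Samuel \cite{Sa}: a non-isotrivial smooth projective curve of genus at least $2$ over a function field has finitely many rational points. Kim \cite{Ki} showed that it still has finitely many points over the perfect closure. Abramovich and Voloch \cite{AV1} treated ordinary abelian varieties. For function fields of curves over finite fields, R\"ossler \cite{Ro} deduced Theorem \ref{ML} from the Manin-Mumford conjecture, proved in \cite{PR}.

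The proofs in \cite{AV1,Hr,Ro} use the finiteness of $\Lambda/p\Lambda$. They therefore do not apply to the groups of points that arise in Iwasawa theory, whose rank can be infinite.

\begin{quest}\label{Q}
Let $K_\infty$ be a finitely ramified Galois extension of a function field $K$, whose group is $\mZ_p^d$, or more generally a $p$-adic Lie group. Does Theorem \ref{ML} hold for $\Lambda=A(K_\infty)$? Does a non-isotrivial curve of genus at least $2$ have finitely many points over $K_\infty$?
\end{quest}

Over number fields, this problem originates in Mazur's work \cite{Ma}. Parshin and Zarhin \cite[p.~91]{PZ} conjectured that a curve of genus at least $2$ has finitely many points over the cyclotomic $\mZ_p$-extension. Siksek and Visser \cite{SV} showed that Siegel's theorem on integral points can fail over this extension. For function fields over an algebraically closed field of characteristic $0$, Dolce and Tropeano \cite[Theorem B]{DT} recently proved that a non-isotrivial curve of genus at least $2$ has finitely many points over every finitely ramified abelian extension.

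In characteristic $p$, ranks can be unbounded in Kummer and Artin-Schreier extensions \cite{Ul,PU}. Finiteness for curves also fails over some large abelian extensions. A curve $y^p-y=f(x)$ has many points over an infinite compositum of Artin-Schreier extensions. Less obviously, the points of Concei\c c\~ao, Ulmer and Voloch \cite{CUV} give infinitely many points on a fixed non-isotrivial curve over $\bigcup_{p\nmid n}\bar\mF_p(t^{1/n})$. Neither Galois group is a $p$-adic Lie group. We shall show that both parts of Question \ref{Q} have a negative answer.

The following notation is used throughout. Let $p$ be an odd prime. Let $k$ be either $\bar\mF_p$ or a finite field of characteristic $p$ with at least $5$ elements. Let $K$ be the function field of a curve over $k$ and let $t\in K$ be transcendental over $k$. Let $S$ be a finite set of places of $K$ containing the zeros and poles of $t$, let $R$ be the ring of $S$-integers, and put $\Pi:=\pi_1(\Spec R)$. For example, one may take $K=k(t)$ and $S=\{0,\infty\}$.

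Let $\Gamma$ be a uniform pro-$p$ group of dimension $d\geq1$, for instance $\mZ_p^d$. Every compact $p$-adic Lie group has an open uniform subgroup \cite{DDMS}. Let $\CT$ be the set of continuous surjective homomorphisms $\phi:\Pi\to\Gamma$, with the topology of uniform convergence. This is a non-empty complete metrizable space (see subsection \ref{towers}). Each $\phi\in\CT$ defines an extension $K^\phi$ of $K$ with group $\Gamma$, unramified outside $S$. A property holds \emph{for generic $\phi$} if it holds on a countable intersection of dense open subsets of $\CT$. By Baire's theorem, it then holds on a dense subset.

\begin{theor}\label{thA}
The projective plane curve $Y$ over $K$ with affine equation
$$
y^p-y=(t^p+t)\,x^2-2t^p\,x^{p+1}
$$
is smooth, non-isotrivial and of genus $p(p-1)/2$. If $d\geq2$, then $Y(K^\phi)$ is infinite for generic $\phi$.
\end{theor}

In higher dimension, $\Gamma=\mZ_p$ suffices. Let $C$ be the smooth projective curve over $\mF_p$ with affine equation $y^p-y=x^2$. It has genus $(p-1)/2$, and we embed it in its Jacobian $J$ by means of the point at infinity. Suppose that $k\neq\mF_p$ and choose $\omega\in k\setminus\mF_p$. Write $x_0,x_1,\dots$ for the $x$-coordinates on a power of $C$. Let $V\subseteq C_K^6\subseteq J_K^6$ be the closure of the affine variety defined by
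\begin{equation}\label{eqV}
t\,(x_5-x_3)=(x_4-x_3)\bigl(x_2-x_0-\omega(x_1-x_0)\bigr).
\end{equation}

\begin{theor}\label{thB}
The variety $V_{\bar K}$ is irreducible and is not special. For every $d\geq1$, the set $V(K^\phi)$ is Zariski dense in $V_{\bar K}$ for generic $\phi$.
\end{theor}

In particular, $\mF_{p^2}(t)$ has a $\mZ_p$-extension, unramified outside $0$ and $\infty$, over which the Mordell-Lang conjecture is false.

When $k=\bar\mF_p$, which is the setting of \cite{Ro}, the dimension can be lowered. Let $W\subseteq C_K^3\subseteq J_K^3$ be the closure of the affine surface defined by
\begin{equation}\label{eqW}
x_2-x_0-\omega(x_1-x_0)=t.
\end{equation}

\begin{theor}\label{thC}
Suppose that $k=\bar\mF_p$. The surface $W_{\bar K}$ is irreducible and is not special. For every $d\geq1$ and for generic $\phi$,
\begin{itemize}
\item[\rm(a)] $W(K^\phi)$ is Zariski dense in $W_{\bar K}$;
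\item[\rm(b)] $Y$ has infinitely many points over the perfect closure of $K^\phi$.
\end{itemize}
\end{theor}

Thus Kim's theorem does not extend to $\mZ_p$-extensions either.

{\bf Remark.} We do not decide whether a non-isotrivial curve of genus at least $2$ can have infinitely many points over a $\mZ_p$-extension of $K$ itself. We also do not treat $p=2$, and our results have no consequence for number fields.

The idea of the proofs is to choose the tower and the points together. Once a layer $K_n$ is given, the next one is defined by Artin-Schreier equations whose right-hand sides may be changed by elements of $K$. Take $z\in K$ and $s\in K_n$, and consider
$$
(z+s)^2=z^2+2zs+s^2.
$$
The term $z^2$ is absorbed by the choice of the next layer. The term $2zs$ is linear in $z$, and for suitable $s$ it runs through \emph{all} Artin-Schreier classes of $K_n$. Hence $z+s$ can be made the $x$-coordinate of a point of $C$ over the next layer. To keep the ramification inside $S$, we need $z\in R$. When $k$ is finite there are local obstructions to this, and most of the work consists in removing them.

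Section 2 contains the surjectivity statement just mentioned, the description of the layers of a tower, and the geometric properties of $Y$, $V$ and $W$. Section 3 proves the three theorems, using an existence result (Theorem \ref{exist}) which controls the local obstructions. That result is proved in section 4, by character sums and an approximation argument.

Our curves belong to the family of supersingular curves of van der Geer and van der Vlugt \cite{GV}. Additive equations with many rational solutions were used by Abramovich and Voloch \cite{AV2} to disprove uniform boundedness for curves that change genus. The tools we borrow are classical: the Moore determinant, Artin-Schreier theory and Gauss sums.

\section{Preliminaries}

For an $\mF_p$-algebra $B$, put $\wp(b):=b^p-b$ and write $b\sim b'$ if $b-b'\in\wp(B)$. We always have $b\sim b^p$.

A \emph{prime} is a maximal ideal $\fp$ of $R$; its residue field is $\kappa(\fp)$. If $B$ is a finite \'etale $R$-algebra, then ``$b\sim b'$ at $\fp$'' means that $b\sim b'$ in $B/\fp B$. If $k=\bar\mF_p$, this always holds. If $k$ is finite, it means that $b$ and $b'$ have the same trace to $\mF_p$ in each residue field of $B$ above $\fp$.

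\subsection{Deep elements}

Let $B$ be a finite \'etale $R$-algebra of rank $m$. The \emph{conjugates} of $s\in B$ are its images under the $m$ homomorphisms of $R$-algebras $B\to\bar K$. The resulting map $B\to\bar K^m$ has Zariski dense image, because $B\otimes_R\bar K\simeq\bar K^m$ and $R$ is infinite.

\begin{defin}
An element of $B$ is \emph{free} if its $m$ conjugates are linearly independent over $\mF_p$. It is \emph{deep} if it has the form $s_0^{p^N}$ with $s_0$ free and $N\geq m$.
\end{defin}

The $p$-th power of a free element is free, so one may always take $N=m$.

\begin{lemma}\label{free}
Let $B_1,B_2$ be finite \'etale $R$-algebras, where $B_1=0$ is allowed. Let $s_1\in B_1$ be free, let $b\in B_2$ and let $\tau\in R\setminus\{0\}$. Then $(s_1,b+\tau\wp(u))$ is free in $B_1\times B_2$ for some $u\in B_2$.
\end{lemma}
\begin{proof}
Each of the finitely many non-trivial $\mF_p$-linear combinations of the conjugates of this element is a non-zero polynomial in the conjugates of $u$. We conclude by density.
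\end{proof}

\begin{lemma}\label{deep}
Let $s\in B$ be deep. There is $\Delta\in R\setminus\{0\}$ with the following property. Let $\mu\in R\setminus\{0\}$ and $b\in B$, and suppose that $b\sim0$ at every prime containing $\mu\Delta$. Then $b\sim\mu zs$ for infinitely many $z\in R$.
\end{lemma}

We call such a $\Delta$ a \emph{conductor} of $s$. A non-zero multiple of a conductor is a conductor.

\begin{proof}
Write $s=s_0^{p^m}$ with $s_0$ free. The Moore determinant $\det(\alpha_i^{p^j})_{0\leq i,j<m}$ of elements $\alpha_i$ of a field is non-zero if and only if they are linearly independent over $\mF_p$ (see \cite[\S1.3]{Go}). Hence $s_0,s_0^p,\dots,s_0^{p^{m-1}}$ is a $K$-basis of $B\otimes_RK$. Choose $\Delta\neq0$ with $\Delta B\subseteq\sum_{j<m}Rs_0^{p^j}$. For $\xi\in R$ and $0\leq j\leq m$ we have
\begin{equation}\label{frob}
\xi s_0^{p^j}\sim\xi^{p^{m-j}}s.
\end{equation}
So every element of $\mu\Delta B$ is equivalent to an element of $\mu Rs$.

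Let $\mathfrak a$ be the radical of $\mu\Delta R$. By the hypothesis and the Chinese remainder theorem, $b\sim b'$ for some $b'\in\mathfrak aB$. For large $e$, the element $(b')^{p^e}$ lies in $\mu\Delta B$, and it is equivalent to $b$. This gives one solution $z$.

Finally, choose a non-trivial relation $\sum_{j=0}^me_js_0^{p^j}=0$ with $e_j\in R$, and put $\Phi(X):=\sum_j(e_jX)^{p^{m-j}}$. This polynomial is non-zero. For $\xi\in\mu R$ we have $\Phi(\xi)\in\mu R$, and $\Phi(\xi)s\sim0$ by \eqref{frob}. The elements $z+\Phi(\xi)/\mu$ form an infinite set of solutions.
\end{proof}

\subsection{The layers of a tower}\label{towers}

Put $\Gamma_n:=\Gamma^{p^n}$. We use the following properties of uniform groups (see \cite[Ch.~4]{DDMS}). The $\Gamma_n$ are normal and form a basis of open subgroups. The quotient $\Gamma_n/\Gamma_{n+1}$ is isomorphic to $\mF_p^d$ and is central in $\Gamma/\Gamma_{n+1}$. The group $\Gamma_1$ is the Frattini subgroup, so a continuous homomorphism $\Pi\to\Gamma$ is surjective if and only if it is surjective modulo $\Gamma_1$.

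Since $\Spec R$ is affine, Artin-Schreier theory gives $\Hom(\Pi,\mF_p)=R/\wp(R)$ and $H^2(\Pi,\mF_p)=0$. By the second equality, every continuous homomorphism $\Pi\to\Gamma/\Gamma_n$ lifts step by step to $\Gamma$. As $R/\wp(R)$ is infinite, $\CT$ is not empty. Write $\phi\equiv_n\phi'$ if $\phi$ and $\phi'$ agree modulo $\Gamma_n$. The classes of these relations are the balls of a complete ultrametric, which defines the topology of $\CT$.

Fix $\phi\in\CT$ and $n\geq1$. Let $R_n$ be the connected finite \'etale $R$-algebra with Galois group $G:=\Gamma/\Gamma_n$ defined by $\phi$. We call a prime \emph{split} if it splits completely in $R_n$. The map $\phi$ induces a homomorphism
$$
\pi_1(\Spec R_n)\to\Gamma_n/\Gamma_{n+1}\simeq\mF_p^d,
$$
whose components are the Artin-Schreier characters of some elements $\beta_1,\dots,\beta_d\in R_n$. Put $\beta:=(\beta_1,\dots,\beta_d)\in R_n^d$.

\begin{lemma}\label{layer}
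\leavevmode
\begin{itemize}
\item[\rm(a)] If $\fp$ is split, there is $a\in R^d$ such that $\beta+a\sim0$ at $\fp$.
\item[\rm(b)] For any $a_1,\dots,a_d\in R$, there is $\phi'\equiv_n\phi$ in $\CT$ whose layer $R'_{n+1}$ satisfies $\beta_j+a_j\in\wp(R'_{n+1})$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By centrality, $\sigma(\beta_j)\sim\beta_j$ for all $\sigma\in G$. Choose a maximal ideal $\fP$ of $R_n$ above $\fp$. Since $R_n/\fP=\kappa(\fp)$, there is $a_j\in R$ with $\beta_j+a_j\in\fP$. Then $\beta_j+a_j\sim\sigma(\beta_j+a_j)\in\sigma(\fP)$ for every $\sigma$.

(b) The $a_j$ define a homomorphism $\chi:\Pi\to\mF_p^d\simeq\Gamma_n/\Gamma_{n+1}$. By centrality, $\phi\cdot\chi$ is a homomorphism $\Pi\to\Gamma/\Gamma_{n+1}$. Let $\phi'$ be a lift of it to $\Gamma$. Then $\phi'\equiv_n\phi$, so $\phi'$ is surjective. The homomorphism $\pi_1(\Spec R_n)\to\mF_p^d$ induced by $\phi'$ is given by the $\beta_j+a_j$, and it vanishes on $\pi_1(\Spec R'_{n+1})$.
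\end{proof}

\begin{lemma}\label{baire}
Let $X$ be a variety over $K$. Suppose that for every $\phi\in\CT$, every $n\geq1$ and every non-empty open $U\subseteq X_{\bar K}$, there is $\phi'\equiv_n\phi$ such that $X(K^{\phi'})$ meets $U$. Then $X(K^\phi)$ is Zariski dense for generic $\phi$. The same holds if the fields are replaced by their perfect closures.
\end{lemma}
\begin{proof}
The set of $\phi$ such that $X(K^\phi)$ meets $U$ is dense by hypothesis. It is open, because a point is defined over a finite layer. As $\bar K$ is countable, there are only countably many $U$. The argument for perfect closures is the same.
\end{proof}

\subsection{The varieties $Y$, $V$ and $W$}

Putting $c:=x^p-x$ and $y_1:=y+tx^2$, we can rewrite the affine equation of $Y$ as
\begin{equation}\label{eqY}
\wp(x)=c,\qquad\wp(y_1)=t^pc^2.
\end{equation}

\begin{lemma}\label{geomY}
The curve $Y$ is smooth of genus $p(p-1)/2$, and $Y_{\bar K}$ has no model over $\bar\mF_p$.
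\end{lemma}
\begin{proof}
The affine part is \'etale over the $x$-line. The homogeneous equation is
$$
y^pz-yz^p-(t^p+t)x^2z^{p-1}+2t^px^{p+1}=0.
$$
The only point at infinity is $(0:1:0)$, where the derivative with respect to $z$ is $1$. So $Y$ is a smooth plane curve of degree $p+1$.

By \eqref{eqY}, $Y$ is a Galois cover of the $c$-line with group $\mF_p^2$, branched only at $\infty$. Suppose that $Y_{\bar K}$ has a model over $\bar\mF_p$. Its automorphism group scheme is finite, so the action of $\mF_p^2$ and the quotient map descend to $\bar\mF_p$. Let $c_0$ be a coordinate on the quotient, defined over $\bar\mF_p$, with its pole at the branch point. Then $c=\alpha c_0+\gamma$ with $\alpha\in\bar K^*$ and $\gamma\in\bar K$. The classes of $c$ and $t^pc^2$ in $\bar K[c_0]/\wp(\bar K[c_0])$ come from $\bar\mF_p[c_0]$.

Over an algebraically closed field, each such class has a unique representative whose monomials have degree prime to $p$. For our two classes, these representatives are $\alpha c_0$ and $t^p\alpha^2c_0^2+2t^p\alpha\gamma c_0$. Hence $\alpha$ and $t^p\alpha^2$ lie in $\bar\mF_p$, which is impossible.
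\end{proof}

\begin{lemma}\label{geomV}
The varieties $V_{\bar K}$ and $W_{\bar K}$ are irreducible and are not special.
\end{lemma}
\begin{proof}
We work over $\bar K$. Let $X\subseteq C^m$ be one of the two varieties and let $H\subseteq\mA^m$ be the hypersurface \eqref{eqV} or \eqref{eqW}. The functions $x_0,\dots,x_{m-2}$ identify $H$ with $\mA^{m-1}$.

The affine part of $X$ is the \'etale $\mF_p^m$-cover of $H$ given by the functions $x_j^2$. These have degree at most $2<p$ in each coordinate. So an $\mF_p$-linear combination of them is of the form $\wp(g)$ only if it is constant. This forces the combination to be trivial. For $V$, the reason is that $x_5^2$ has total degree $4$. For $W$, it is that $x_0^2$, $x_1^2$ and $((1-\omega)x_0+\omega x_1)^2$ are linearly independent. Hence the cover is connected and $X$ is irreducible.

Suppose that $X$ is special. In an abelian variety defined over $\bar\mF_p$, every reduced closed subgroup is defined over $\bar\mF_p$, because its torsion points are dense. Applying this to $N$ and to the graph of $h$, we find that $X=b+X_1$, with $X_1$ defined over $\bar\mF_p$ and $b=(b_j)\in J^m(\bar K)$.

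Let $\rho$ be the automorphism of $J$ induced by $y\mapsto y+1$. Since $C/\langle\rho\rangle$ is rational, $1-\rho$ is an isogeny. Let $\rho_j$ be $\rho$ acting on the $j$-th factor of $J^m$, and let $i_j:J\to J^m$ be the inclusion of that factor. We have $\rho_j(X)=X$, so $(1-\rho)b_j$ belongs to
$$
T_j:=\{a\in J\ |\ \rho_j(X_1)=X_1+i_j(a)\}.
$$
This closed set is defined over $\bar\mF_p$. It is a coset of the group $\{a\,|\,X+i_j(a)=X\}$, which acts freely on the fibres of the projection $X\to J^{m-1}$ omitting the $j$-th factor. That projection is generically finite, because the equation of $H$ involves $x_j$. So $T_j$ is finite, and $b_j\in J(\bar\mF_p)$.

As this holds for all $j$, the variety $X$ is defined over $\bar\mF_p$, and so is $H$. This is false, because $\pm t$ is a ratio of two coefficients of the equation of $H$.
\end{proof}

\section{Proof of Theorems \ref{thA}, \ref{thB} \& \ref{thC}}

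We fix $\phi\in\CT$ and $n\geq1$, and keep the notation $R_n$, $G$, $\beta$ of subsection \ref{towers}. We embed $R_n$ diagonally in $R_n^r$. At a non-split prime, all residue degrees of $R_n$ are divisible by $p$.

\subsection{The quadratic equation}

\begin{defin}\label{adapted}
Let $\theta\in R^*$, $b\in R_n$ and $l\geq0$. An element $s\in R_n^r$ is \emph{$l$-adapted to $(\theta,b)$} if the following holds at every non-split prime $\fp$. For each $\mF_p$-subspace $E\subseteq\kappa(\fp)$ of codimension at most $l$, there are a non-zero $\lambda\in1+E$ and $z\in\kappa(\fp)$ such that
$$
\theta(z+\lambda s)^2\sim b\quad\text{at }\fp.
$$
\end{defin}

If $k=\bar\mF_p$, all primes are split and the condition is empty. The next theorem is proved in section \ref{sec4}.

\begin{theor}\label{exist}
Let $\theta\in R^*$, $b\in R_n$ and $l,N\geq0$.
\begin{itemize}
\item[\rm(a)] For every $b'\in R_n$, there is a free $s_0\in R_n$ such that $s_0\sim b'$ and $s_0^{p^N}$ is $l$-adapted to $(\theta,b)$.
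\item[\rm(b)] Suppose that $k\neq\mF_p$. Let either $\mu\in k\setminus\mF_p$ and $\nu=1$, or $\mu\in R\setminus\mF_p$ and $\nu=0$. Then for infinitely many $u\in R_n$ there is $v\in R_n$ such that
$$
s_0:=(v,\ v+u,\ v+\mu u+\nu)\in R_n^3
$$
is free and $s_0^{p^N}$ is $l$-adapted to $(\theta,b)$.
\end{itemize}
\end{theor}

At split primes, we shall remove the obstructions by multiplying $s$ by an element $\lambda\in R$ which vanishes there. The other zeros of $\lambda$ could create new obstructions. The linear equation (i) below prevents this.

\begin{prop}\label{key}
Let $\theta\in R^*$ and $l:=d|G|$. Let $s'\in R_n^d$ be deep with $s'\sim\beta$. Let $s\in R_n^r$ be deep and $l$-adapted to $(\theta,\beta_d)$. Then there are $\lambda\in R$ transcendental over $\mF_p$, a vector $a\in R^d$ and an integer $f\geq1$ such that
\begin{itemize}
\item[\rm(i)] $\lambda s'\sim\beta+a$;
\item[\rm(ii)] for every $e\geq0$ divisible by $f$, there are infinitely many $z\in R$ such that
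$$
\theta(z+\lambda^{p^e}s)^2\sim\beta_d+a'
$$
for some $a'\in R$, which depends on $e$ and $z$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\Delta$ be a common conductor of $s$ and $s'$. Split primes exist (by Chebotarev's theorem if $k$ is finite), so we may assume that one of them contains $\Delta$.

For each prime $\fp\ni\Delta$, we choose $\lambda_\fp\in\kappa(\fp)$ and $a_\fp\in\kappa(\fp)^d$ with $\lambda_\fp s'\sim\beta+a_\fp$ at $\fp$, as follows. If $\fp$ is split, take $\lambda_\fp=0$ and use Lemma \ref{layer}(a). If $\fp$ is not split, put
$$
E:=\{\xi\in\kappa(\fp)\ |\ \xi s'\sim0\text{ at }\fp\}.
$$
This subspace is defined by one trace condition for each maximal ideal of $R_n^d$ above $\fp$, so its codimension is at most $l$. Since $s$ is adapted, there are a non-zero $\lambda_\fp\in1+E$ and $z_\fp\in\kappa(\fp)$ with
\begin{equation}\label{loc}
\theta(z_\fp+\lambda_\fp s)^2\sim\beta_d\quad\text{at }\fp.
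\end{equation}
We have $\lambda_\fp s'\sim s'\sim\beta$ at $\fp$, and we take $a_\fp=0$.

Choose $\lambda_0\in R$ and $a\in R^d$ with these residues. Apply Lemma \ref{deep} to $s'$ with $\mu=\Delta$. It gives infinitely many $\lambda_1\in R$ with
$$
\beta+a-\lambda_0s'\sim\Delta\lambda_1s'.
$$
Choose one for which $\lambda:=\lambda_0+\Delta\lambda_1$ is non-zero. Then (i) holds. Since $\lambda$ lies in a split prime, it is not a unit, and so it is transcendental over $\mF_p$.

Let $f\geq1$ be a common multiple of the degrees $[\kappa(\fp):\mF_p]$ of the non-split primes containing $\Delta$. Let $e\geq0$ be a multiple of $f$ and put $\lambda':=\lambda^{p^e}$. Then $\lambda'$ lies in the same primes as $\lambda$, and it has residue $\lambda_\fp$ at each $\fp\ni\Delta$.

At every prime $\fp\ni\lambda\Delta$, the relation $\theta(z+\lambda's)^2\sim\beta_d+a'$ has a solution $(z,a')\in\kappa(\fp)^2$. Indeed, if $\lambda\in\fp$, then (i) shows that $\beta_d+a_d\sim0$ at $\fp$, and we take $(0,a_d)$. If $\lambda\notin\fp$, then $\fp$ contains $\Delta$ and is not split, and we take $(z_\fp,0)$ by \eqref{loc}.

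Choose $z_0,a'_0\in R$ with these residues. Apply Lemma \ref{deep} to $s$ with $\mu=2\theta\lambda'$. It gives infinitely many $z_1\in R$ with
$$
\beta_d+a_0'-\theta(z_0+\lambda's)^2\sim2\theta\lambda'z_1s.
$$
For $z:=z_0+z_1$, we obtain
$$
\theta(z+\lambda's)^2=\theta(z_0+\lambda's)^2+2\theta\lambda'z_1s+\theta(z^2-z_0^2)\sim\beta_d+a_0'+\theta(z^2-z_0^2).
$$
This proves (ii).
\end{proof}

\subsection{End of proof}

The geometric assertions of the three theorems are Lemmas \ref{geomY} and \ref{geomV}. It remains to check the hypothesis of Lemma \ref{baire} for the given $\phi$ and $n$ and a given non-empty open set $U$.

\begin{proof}[Proof of Theorem \ref{thA}]
Put $l=N=d|G|$. By Theorem \ref{exist}(a), there is a free $s_0\sim\beta_1$ such that $s:=s_0^{p^N}$ is $l$-adapted to $(t^p,\beta_d)$. By Lemma \ref{free}, $s_0$ is the first component of a free element of $R_n^d$ equivalent to $\beta$. Let $s'$ be the $p^N$-th power of that element. Then $s$ and $s'$ are deep, $s'\sim\beta$, and the first component of $s'$ is $s$.

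Apply Proposition \ref{key} with $\theta=t^p$ and $e=0$. It gives infinitely many elements $c=z+\lambda s\in R_n$ such that
$$
c\sim\beta_1+(a_1+z),\qquad t^pc^2\sim\beta_d+a',
$$
where $a_1+z$ and $a'$ lie in $R$. Choose $c$ so that the points of $Y$ above it lie in $U$. Since $d\geq2$, the indices $1$ and $d$ are distinct. So Lemma \ref{layer}(b) gives $\phi'\equiv_n\phi$ for which both $c$ and $t^pc^2$ lie in $\wp(R'_{n+1})$. By \eqref{eqY}, $Y(K^{\phi'})$ meets $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
On the hypersurface \eqref{eqV}, we use the coordinates
$$
\xi_0=x_0,\quad\xi_1=x_1-x_0,\quad\xi_2=x_2-x_0-\omega(x_1-x_0),\quad\xi_3=x_3,\quad\xi_4=x_4-x_3.
$$
Its equation is $t(x_5-x_3)=\xi_2\xi_4$. The affine part of $V_{\bar K}$ is irreducible and finite over it. So there is a non-zero $P\in\bar K[\xi_0,\dots,\xi_4]$ such that all affine points of $V_{\bar K}$ with $P\neq0$ lie in $U$. We construct the two halves of a point in two consecutive layers. In each step, the element $s'$ of Proposition \ref{key} is a suitable power of a free element given by Lemma \ref{free}.

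\emph{First layer.} Put $N=3|G|$. Apply Theorem \ref{exist}(b) with $\mu=\omega^{1/p^N}\in k$ and $\nu=1$. After renaming $p^N$-th powers, we obtain, for infinitely many $u\in R_n$, a deep element
$$
s=(v,\ v+u,\ v+\omega u+1)
$$
which is $d|G|$-adapted to $(t^2,\beta_d)$. Choose $u$ so that $\xi_1-u\xi_2$ does not divide $P$. Apply Proposition \ref{key} with $\theta=t^2$ and put
$$
(x_0,x_1,x_2):=t\,(z+\lambda^{p^e}s).
$$
Then $x_j^2\sim\beta_d+a'$ for $j=0,1,2$, and
$$
\xi_2=t\lambda^{p^e},\qquad\xi_1=u\xi_2,\qquad\xi_0=tz+v\xi_2.
$$
As $\lambda$ is transcendental, $\xi_2$ takes infinitely many values when $e$ varies. We may therefore choose first $e\geq N':=3|\Gamma/\Gamma_{n+1}|$, and then $z$, so that $P$ remains a non-zero polynomial in $\xi_3,\xi_4$ after these values are substituted. By Lemma \ref{layer}(b), there is $\phi'\equiv_n\phi$ with $x_0^2,x_1^2,x_2^2\in\wp(R'_{n+1})$.

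\emph{Second layer.} We now work with $(\phi',n+1)$ in place of $(\phi,n)$, and write $\tilde\beta$ for the corresponding vector. Apply Theorem \ref{exist}(b) with $N'$ in place of $N$, with $\mu=\lambda^{p^{e-N'}}$ and with $\nu=0$. This gives a deep element
$$
\tilde s=(\tilde v,\ \tilde v+\tilde u,\ \tilde v+\lambda^{p^e}\tilde u)\in(R'_{n+1})^3,\qquad\tilde u\neq0,
$$
which is $d|\Gamma/\Gamma_{n+1}|$-adapted to $(1,\tilde\beta_d)$. By Proposition \ref{key}, there are infinitely many $\tilde\lambda\in R$, and for each of them infinitely many $\tilde z\in R$, such that
$$
(x_3,x_4,x_5):=\tilde z+\tilde\lambda\tilde s
$$
satisfies $x_3^2\sim x_4^2\sim x_5^2\sim\tilde\beta_d+\tilde a$ for some $\tilde a\in R$. Here $\xi_4=\tilde\lambda\tilde u$ and $\xi_3=\tilde z+\tilde\lambda\tilde v$, so we can arrange that $P(\xi_0,\dots,\xi_4)\neq0$. Moreover,
$$
t(x_5-x_3)=t\lambda^{p^e}\,\tilde\lambda\tilde u=\xi_2\xi_4.
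$$
By Lemma \ref{layer}(b), there is $\phi''\equiv_{n+1}\phi'$ with $x_3^2,x_4^2,x_5^2\in\wp(K^{\phi''})$. Since $K^{\phi''}$ contains $R'_{n+1}$, the set $V(K^{\phi''})$ meets $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Since $k=\bar\mF_p$, the local hypothesis of Lemma \ref{deep} always holds.

(a) Take $s=(v,v+u,v+\omega u+1)$ as in the first layer above. By Lemma \ref{deep}, there are infinitely many $z\in R$ with $2t^2zs\sim\beta_d-t^2s^2$. The triple $(x_0,x_1,x_2):=t(z+s)$ satisfies \eqref{eqW}, and $x_j^2\sim\beta_d+t^2z^2$ for each $j$. We have $x_1-x_0=tu$ and $x_0=t(z+v)$. Choosing first $u$ and then $z$, we may assume that the points of $W$ above this triple lie in $U$. Lemma \ref{layer}(b) now gives the required $\phi'$.

(b) By Lemma \ref{free}, there is $u\in R_n$ such that $(1,2t^p\wp(u))$ is free in $R\times R_n$. Put
$$
q:=p^{|G|+1},\qquad\theta:=t^{pq},\qquad w:=\wp(u)^q=\wp(u^q).
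$$
Then $(1,2\theta w)$ is deep. By Lemma \ref{deep}, there are infinitely many $z\in R$ with
$$
z\cdot(1,2\theta w)\sim(0,\ \beta_d-\theta w^2).
$$
For such a $z$, the element $c:=z+w$ lies in $\wp(R_n)$, and $\theta c^2\sim\beta_d+\theta z^2$. By Lemma \ref{layer}(b), there is $\phi'\equiv_n\phi$ such that the equations $\wp(x)=c$ and $\wp(y_1)=t^{pq}c^2$ have a solution in $K^{\phi'}$. Taking $q$-th roots, we obtain a solution of \eqref{eqY} in the perfect closure of $K^{\phi'}$, with $c^{1/q}$ in place of $c$. It lies in $U$ for all but finitely many $z$.
\end{proof}

\section{Existence of adapted elements}\label{sec4}

This section proves Theorem \ref{exist}. It uses the definitions of the previous sections but none of their results. The tower plays no role: we only need that $R_n$ is a connected Galois \'etale $R$-algebra whose group $G$ is a finite $p$-group.

The first lemma is a form of strong approximation for affine space outside codimension two. Statements of this kind are well known (see \cite{CX} for number fields).

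\begin{lemma}\label{avoid}
Let $Z\subseteq\mA^h_R$ be a closed subscheme such that $Z_K$ has codimension at least $2$ in $\mA^h_K$. For each prime $\fp$, let $\Omega_\fp\subseteq\kappa(\fp)^h$ be non-empty. Suppose that $\Omega_\fp$ contains $\kappa(\fp)^h\setminus Z(\kappa(\fp))$ for all but finitely many $\fp$. Then the $x\in R^h$ which reduce into $\Omega_\fp$ for every $\fp$ are Zariski dense in $\mA^h_{\bar K}$.
\end{lemma}
\begin{proof}
Choose a non-zero polynomial $P$ in the ideal of $Z$. After a substitution $X_i\mapsto X_i+c_iX_h$ (for $i<h$, with $c_i\in R$), the coefficient of the highest power of $X_h$ in $P$ is a non-zero element $g\in R$. Since $\dim Z_K\leq h-2$, the ideal of $Z$ also contains a non-zero $P'\in R[X_1,\dots,X_{h-1}]$.

Let $\Sigma$ be the finite set of primes which contain $g$, or have at most $\deg P$ elements in their residue field, or are exceptions to the hypothesis on $\Omega_\fp$. Fix $x_\fp\in\Omega_\fp$ for each $\fp\in\Sigma$. Consider the $x'\in R^{h-1}$ with $P'(x')\neq0$ which reduce to the first $h-1$ coordinates of $x_\fp$ for all $\fp\in\Sigma$. They form a Zariski dense set.

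Fix such an $x'$. By the Chinese remainder theorem, there are infinitely many $x_h\in R$ such that $x:=(x',x_h)$ reduces to $x_\fp$ for $\fp\in\Sigma$, and such that $P(x)\notin\fp$ for the finitely many $\fp\notin\Sigma$ containing $P'(x')$. The reduction of $x$ then avoids $Z$ at every $\fp\notin\Sigma$.
\end{proof}

In the next two lemmas we use the following fact about Gauss sums. If $\psi$ is a non-trivial additive character of a finite field $\kappa$ of odd characteristic and $g\in\kappa[X]$ has degree $2$, then $|\sum_{x\in\kappa}\psi(g(x))|=|\kappa|^{1/2}$.

\begin{lemma}\label{small}
Let $\kappa$ be a finite field of characteristic $p$ and let $\Tr$ be its trace to $\mF_p$. Let $\theta\in\kappa^*$ and $e,e'\in\mF_p$.
\begin{itemize}
\item[\rm(a)] If $|\kappa|\geq p^4$, there is $s\in\kappa$ with $\Tr(s)=e'$ and $\Tr(\theta s^2)=e$.
\item[\rm(b)] If $|\kappa|\geq p^6$ and $\mu\in\kappa\setminus\{0,1\}$, there are $u,v\in\kappa$ with
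$$
\Tr(\theta v^2)=\Tr(\theta(v+u)^2)=\Tr(\theta(v+\mu u+1)^2)=e.
$$
\end{itemize}
\end{lemma}
\begin{proof}
We count solutions by means of additive characters. In (a), their number is at least $p^{-2}(|\kappa|-(p^2-1)|\kappa|^{1/2})$, which is positive.

In (b), the forms $v^2$, $(v+u)^2$ and $(v+\mu u)^2$ are linearly independent. So every non-trivial $\mF_p$-linear combination of the three polynomials has degree exactly $2$, and its character sum has absolute value at most $|\kappa|^{3/2}$. The number of solutions is at least $p^{-3}(|\kappa|^2-(p^3-1)|\kappa|^{3/2})$, which is positive.
\end{proof}

\begin{lemma}\label{large}
Let $\kappa$ be a finite field of characteristic $p$. Let $D$ be a product of field extensions of $\kappa$ of degree divisible by $p$, with $\dim_\kappa D=m<\infty$, and write $\Tr:=\Tr_{D/\kappa}$. Let $\theta\in\kappa^*$ and $s,b\in D$. Suppose that no non-zero $\epsilon\in D$ with $\epsilon^p=\epsilon$ satisfies
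$$
\Tr(\epsilon s)=\Tr(\epsilon s^2)=0.
$$
Suppose also that $p^{-l}|\kappa|-1>p^m(|\kappa|^{1/2}+1)$. Then for every $\mF_p$-subspace $E\subseteq\kappa$ of codimension at most $l$, there are a non-zero $\lambda\in1+E$ and $z\in\kappa$ with $\theta(z+\lambda s)^2\sim b$ in $D$.
\end{lemma}
\begin{proof}
Put $\psi(x):=\exp(2\pi i\Tr_{\kappa/\mF_p}(x)/p)$ and $E':=(1+E)\setminus\{0\}$. Let $\mathcal E:=\{\epsilon\in D\,|\,\epsilon^p=\epsilon\}$, a set with at most $p^m$ elements. The characters of $D/\wp(D)$ are the maps $x\mapsto\psi(\Tr(\epsilon x))$ with $\epsilon\in\mathcal E$. Hence the number of $(\zeta,\lambda)\in\kappa\times E'$ with $\zeta s+\theta\lambda^2s^2\sim b$ is
$$
\frac1{|\mathcal E|}\sum_{\epsilon\in\mathcal E}\psi(-\Tr(\epsilon b))\sum_{\zeta\in\kappa}\psi(\zeta\Tr(\epsilon s))\sum_{\lambda\in E'}\psi(\theta\lambda^2\Tr(\epsilon s^2)).
$$
In the outer sum, the term $\epsilon=0$ is at least $|\kappa|(p^{-l}|\kappa|-1)$. Any other term vanishes unless $\Tr(\epsilon s)=0$, and in that case $\Tr(\epsilon s^2)\neq0$. The indicator function of $1+E$ is an average of additive characters multiplied by roots of unity. So the sum over $\lambda$ then has absolute value at most $|\kappa|^{1/2}+1$.

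By the assumed inequality, a solution $(\zeta,\lambda)$ exists. Put $z:=\zeta/(2\theta\lambda)$. Every element of $\kappa$ is equivalent to $0$ in $D$, since the degrees of the factors are divisible by $p$. Therefore $\theta(z+\lambda s)^2=\theta z^2+\zeta s+\theta\lambda^2s^2\sim b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
In case (a), put $r=1$ and $w(u):=b'+\wp(u)$. In case (b), put $r=3$ and $w(u,v):=(v,v+u,v+\mu u+\nu)$. Choose an $R$-linear surjection from some $R^h$ onto $R_n$, respectively onto $R_n^2$. We view $w$ as a polynomial function of $x\in R^h$.

The conjugates of $w(x)$ are indexed by $I:=\{0,\dots,r-1\}\times G$ and are given by polynomials $w_\iota\in R_n[X_1,\dots,X_h]$. The conjugates $u_\sigma$ of $u$, together with the conjugates $v_\sigma$ of $v$ in case (b), are linear forms in $x$ which are linearly independent over $\bar K$. For $\epsilon\in\mF_p^I$, put
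$$
L_\epsilon:=\sum_\iota\epsilon_\iota w_\iota,\qquad Q_\epsilon:=\sum_\iota\epsilon_\iota w_\iota^2.
$$
We call $\epsilon$ \emph{spread} if the projection of its support to $G$ has at least three elements.

We claim that $L_\epsilon$ is non-constant for $\epsilon\neq0$, and that $\{L_\epsilon=Q_\epsilon=0\}$ has codimension at least $2$ in $\mA^h_{\bar K}$ for spread $\epsilon$.

In case (a), the map $x\mapsto(w_\iota(x))_\iota$ is a surjective linear map followed by a finite \'etale cover, so it is faithfully flat. We may therefore treat the $w_\iota$ as independent variables. Then $L_\epsilon$ is a non-zero linear form. For spread $\epsilon$, the form $Q_\epsilon$ has rank at least $3$. It is thus irreducible, and coprime to $L_\epsilon$.

In case (b), the linear part of $L_\epsilon$ is
$$
\sum_{\sigma\in G}\bigl((\epsilon_{0,\sigma}+\epsilon_{1,\sigma}+\epsilon_{2,\sigma})v_\sigma+(\epsilon_{1,\sigma}+\mu\epsilon_{2,\sigma})u_\sigma\bigr).
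$$
It is non-zero because $\mu\notin\mF_p$. The quadratic part of $Q_\epsilon$ is
$$
\sum_{\sigma\in G}\bigl(\epsilon_{0,\sigma}v_\sigma^2+\epsilon_{1,\sigma}(v_\sigma+u_\sigma)^2+\epsilon_{2,\sigma}(v_\sigma+\mu u_\sigma)^2\bigr).
$$
The summands involve disjoint sets of variables, and the three squares in each summand are linearly independent. So the rank is at least $3$ for spread $\epsilon$, and we conclude as before. This proves the claim.

Let $Z\subseteq\mA_R^h$ be the image of the union, over all spread $\epsilon$, of the closed sets $\{L_\epsilon=Q_\epsilon=0\}\subseteq\mA^h_{R_n}$. It is closed, and $Z_K$ has codimension at least $2$. If $\fp$ is split, put $\Omega_\fp:=\kappa(\fp)^h$. Otherwise, let $\Omega_\fp$ be the set of $x\in\kappa(\fp)^h$ such that $w(x)^{p^N}$ satisfies the condition of Definition \ref{adapted} at $\fp$.

We check the hypotheses of Lemma \ref{avoid}. Let $\fp$ be a non-split prime; in particular $k$ is finite.

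\emph{The set $\Omega_\fp$ is not empty.} It suffices to find $x$ such that $s:=w(x)^{p^N}$ satisfies $\theta s^2\sim b$ at $\fp$, since we may then take $\lambda=1$ and $z=0$. Each residue field of $R_n$ above $\fp$ has at least $|k|^p$ elements. This is at least $p^4$, and it is at least $p^6$ if $k\neq\mF_p$.

In case (a), $s$ runs through all elements of $R_n/\fp R_n$ equivalent to $b'$. We apply Lemma \ref{small}(a) in each residue field. In case (b), $s$ runs through all triples $(v,v+u,v+\mu^{p^N}u+\nu)$ with $u,v\in R_n/\fp R_n$. If $\nu=1$, we apply Lemma \ref{small}(b). If $\nu=0$, we take $u=0$ and find $v$ by Lemma \ref{small}(a).

\emph{If $\kappa(\fp)$ is large enough, then $\Omega_\fp$ contains every $x\notin Z(\kappa(\fp))$.} Put $D:=(R_n/\fp R_n)^r$ and fix a maximal ideal $\fP$ of $R_n$ above $\fp$. Reduction modulo $\fP$ identifies $I$ with the set of all $\kappa(\fp)$-algebra homomorphisms from $D$ to an algebraic closure of $R_n/\fP$.

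Let $\epsilon\in D$ be non-zero with $\epsilon^p=\epsilon$. Its images under these homomorphisms form a vector in $\mF_p^I$, which we also call $\epsilon$. This vector is spread: $\epsilon$ is non-zero on some field factor of one copy of $R_n/\fp R_n$, and that factor has at least $p\geq3$ embeddings. For $s=w(x)^{p^N}$, we have
$$
\Tr_{D/\kappa(\fp)}(\epsilon s)=L_\epsilon(x)^{p^N},\qquad\Tr_{D/\kappa(\fp)}(\epsilon s^2)=Q_\epsilon(x)^{p^N}\qquad\text{in }R_n/\fP.
$$
These are not both zero, since $x\notin Z(\kappa(\fp))$. So Lemma \ref{large} applies with $m=r|G|$, once $|\kappa(\fp)|$ exceeds a bound independent of $\fp$. This excludes only finitely many primes.

By Lemma \ref{avoid}, the $x\in R^h$ for which $w(x)^{p^N}$ is $l$-adapted to $(\theta,b)$ are Zariski dense. We may therefore also require that $L_\epsilon(x)\neq0$ for all $\epsilon\neq0$, which says that $w(x)$ is free, and that $u$ avoids any given finite set.
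\end{proof}

\begin{remark}
In \cite[\S3.2]{Ro}, the proof of Theorem \ref{ML} selects, for each $i$, a coset of $p^i\Lambda$ which meets $X$ in a dense set. The finiteness of $\Lambda/p\Lambda$ guarantees that such cosets exist. Theorem \ref{thB} shows that no argument can replace this finiteness by the sole assumption that $\Lambda$ is a union of finitely generated groups of points along a finitely ramified $\mZ_p$-tower.
\end{remark}

\begin{remark}
The abelian varieties in our examples are supersingular, and the construction gives no useful bound on the genera of the layers. It therefore leaves Question \ref{Q} open for abelian varieties without isotrivial isogeny factor, and for towers whose genera grow at a prescribed rate.
\end{remark}

\end{document}
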